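\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\dx{\partial_x}
\def\dy{\partial_y}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local homogeneity of analytic connections]{Invariant tensors and local
homogeneity of analytic connections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dumitrescu: on a compact connected
surface, a unimodular real analytic affine connection which is locally
homogeneous somewhere is locally homogeneous everywhere. The proof rests on one
application of Stokes' theorem and uses no classification.

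The same argument shows that the conclusion holds, without unimodularity, for
every analytic connection whose torsion is not identically zero.
\end{abstract}

\maketitle

\section{Introduction}

If an analytic Riemannian metric on a connected surface is locally homogeneous
on an open set, then its curvature is constant there, hence everywhere, and the
whole surface is locally homogeneous. Affine connections are harder to handle,
because their curvature is a tensor which may degenerate on the boundary of the
open set. Dumitrescu showed that this does not happen on a compact surface if
the connection is \emph{unimodular}, that is, if it has a parallel volume form
\cite[Theorem 1.3]{Du}.

\begin{theorem}[Dumitrescu]\label{main}
Let $\nabla$ be a unimodular real analytic affine connection, possibly with
torsion, on a compact connected real analytic surface $M$. If some nonempty open
subset of $M$ is locally homogeneous for $\nabla$, then so is $M$.
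\end{theorem}

The purpose of this article is to give a simpler proof of Theorem~\ref{main}.

The question comes from Gromov's open-dense orbit theorem \cite{Gro}, which
produces a dense locally homogeneous open set and leaves its complement
unexplained. The complement is empty for Riemannian metrics \cite{PTV} and for
analytic Lorentz metrics in dimension three \cite{DM}. For connections on
surfaces, the proof in \cite{Du} first reduces the Killing algebra to the affine
algebra of the line. It then treats unipotent and semi-simple isotropy
separately, by means of invariant foliations, the dynamics of Killing fields,
and the Poincar\'e--Hopf and Lorentzian Gauss--Bonnet theorems. Later,
Dumitrescu and Guillot \cite{DG} classified the \emph{torsion-free} analytic
connections which are locally homogeneous on an open set but not everywhere,
both as germs and on compact orientable surfaces. They found examples on the
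torus, so unimodularity cannot simply be dropped.

We determine neither the Killing algebra nor the topology of $M$. Instead we
prove one vanishing statement (Proposition~\ref{vanishing}): if local
homogeneity holds somewhere but not everywhere, then every invariant analytic
tensor of the form $\pm\alpha\otimes\cdots\otimes\alpha$ is zero. We apply it
three times: to the trace of the torsion, to the Ricci tensor when it is
degenerate, and to the null components of the derivative of the Ricci tensor
when it is not. Only flat connections and metrics of constant curvature remain,
and these are locally homogeneous.

The framework is that of \cite{Du}: we extend Killing fields analytically and
linearize the isotropy at points where they fail to be transitive. The use of
Stokes' theorem against an invariant primitive of a volume form also occurs in
\cite[Sections 3 and 5]{Du}, for smooth forms on locally homogeneous surfaces.
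Here it is applied to a root of a tensor, on an open set with boundary. Apart
from textbook facts, the only result we quote is the extension theorem for
Killing fields, which \cite{Du} and \cite{DG} also use.

The vanishing statement does not involve unimodularity. This gives a second
result, which we have not found in the literature.

\begin{theorem}\label{torsion}
Let $\nabla$ be a real analytic affine connection on a compact connected real
analytic surface $M$. If $\nabla$ is locally homogeneous on a nonempty open set
but not on $M$, then $\nabla$ is torsion-free.
\end{theorem}

In particular, the global classification \cite[Theorem 3]{DG} remains valid
without its assumption on the torsion.

Section~\ref{local} recalls the facts we need on Killing fields and proves two
local lemmas. Section~\ref{global} contains the vanishing statement and the
proof of Theorem~\ref{torsion}. Theorem~\ref{main} is proved in
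Section~\ref{unimodular}.

\section{The local Killing algebra}\label{local}

Throughout, $M$ is a connected analytic surface and $\nabla$ is an analytic
affine connection on $M$. A \emph{Killing field} is a local vector field $K$
whose flow preserves $\nabla$. Equivalently,
\begin{equation}\label{killing}
[K,\nabla_VW]=\nabla_{[K,V]}W+\nabla_V[K,W]
\end{equation}
for all vector fields $V,W$, and it is enough to test this on coordinate fields.

\begin{defi}
For $m\in M$, let $\g(m)\subset T_mM$ be the space of values at $m$ of the
Killing fields defined near $m$. The connection is \emph{locally homogeneous} on
an open set if $\g(m)=T_mM$ at each point $m$ of that set. A tensor field is
\emph{invariant} if it is preserved by the flows of all Killing fields.
\end{defi}

We use two classical facts.

\smallskip
\emph{Extension} (\cite{No,Am}; see also \cite[Chapter VI, \S6]{KN}). Killing
fields of an analytic connection are analytic. On a connected, simply connected
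analytic manifold, a Killing field defined on a connected open set extends
uniquely to a global one. Hence the germs of Killing fields at any point of $M$
are identified with the Lie algebra $\g$ of Killing fields of the universal
cover $\tilde M$.

\smallskip
\emph{Linearization.} A Killing field vanishing at $m$ is linear in exponential
coordinates at $m$, because its flow commutes with $\exp_m$. Hence the
\emph{isotropy algebra} at $m$, formed by these fields, embeds in
$\mathrm{End}(T_mM)$. Its dimension is $\dim\g-\dim\g(m)$.

\smallskip
Put
\[
U=\{m:\g(m)=T_mM\},\qquad S=M\setminus U,\qquad F=\{m:\g(m)=0\}.
\]
The sets $F\subset S$ are closed, and are preserved by Killing flows.
\emph{From now on we assume that $U$ is not empty.} Then $\dim\g\geq2$, and for
some $K_1,K_2\in\g$ the analytic bivector $K_1\wedge K_2$ is not identically
zero. So $S$ lies locally in the zero set of a nonzero analytic function.
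Killing flows carry a point of $U$ to all nearby points. Thus an invariant
tensor which vanishes at a point of $U$ vanishes near that point, and an
invariant function is locally constant on $U$.

The first lemma is a variable-coefficient version of a computation of Guillot
and S\'anchez Godinez \cite[proof of Theorem 3]{GS}; compare also
\cite[\S3.1]{DG}.

\begin{lemma}\label{extra}
Let $(x,y)$ be analytic coordinates centered at $m$. If $y\dy$ is a Killing
field, then $\dy\in\g(m)$.
\end{lemma}

\begin{proof}
Write $\nabla_{\partial_i}\partial_j=P\dx+Q\dy$, and let $n$ be the number of
indices $i,j$ equal to $y$. For $K=y\dy$, equation \eqref{killing} reads
$y\,\dy P=-nP$ and $y\,\dy Q=(1-n)Q$. Expanding in powers of $y$ gives
\[
\nabla_{\dx}\dx=a\,\dx+b\,y\,\dy,\quad
\nabla_{\dx}\dy=p\,\dy,\quad
\nabla_{\dy}\dx=r\,\dy,\quad
\nabla_{\dy}\dy=0,
\]
where $a,b,p,r$ are functions of $x$. Now take $K=u(x)\dy$, so that
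$[K,\dx]=-u'\dy$ and $[K,\dy]=0$. Both sides of \eqref{killing} vanish if $V$ or
$W$ is $\dy$. For $V=W=\dx$ the equation is
\[
u''+(p+r-a)u'+bu=0 .
\]
A solution with $u(0)=1$ gives the required Killing field.
\end{proof}

\begin{lemma}\label{singular}
(i) The set $F$ is discrete.

(ii) Let $s\in S$. A covector $\xi\in T_s^*M$ which is fixed by the flows of the
isotropy algebra vanishes on $\g(s)$.
\end{lemma}

\begin{proof}
(i) In exponential coordinates at $s\in F$, all Killing fields are linear.
Suppose that they all vanish at a second point of the chart, which we may place
on the $x$-axis. Then $\g\subset\RR\,y\dx\oplus\RR\,y\dy$, with equality since
$\dim\g\geq2$. Lemma~\ref{extra} now contradicts $\g(s)=0$.

(ii) Otherwise $\g(s)$ is a line transverse to $\ker\xi$. Choose exponential
coordinates at $s$ in which $\xi=dx$ and $\g(s)=\RR\,\dx$. Since $\dim\g\geq2$,
the isotropy algebra contains a field $Y\neq0$. Its flow is linear and preserves
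both $dx$ and the $x$-axis, so $Y$ is a multiple of $y\dy$. By
Lemma~\ref{extra}, $\dy\in\g(s)$, a contradiction.
\end{proof}

\section{A global vanishing result}\label{global}

\begin{defi}
A covariant tensor field $t$ of degree $k\geq1$ is a \emph{pure power} if at each
point $m$ we have $t_m=\pm\alpha_m^{\otimes k}$ for some covector $\alpha_m$,
possibly zero.
\end{defi}

The covector $\alpha_m$ is determined up to sign. One-forms are pure powers, and
so are symmetric bilinear forms of rank at most one at each point.

\begin{proposition}\label{vanishing}
Suppose that $M$ is compact and oriented, and that $U$ and $S$ are both nonempty.
Then every invariant analytic pure power on $M$ is identically zero.
\end{proposition}

\begin{proof}
Suppose that $t=\pm\alpha^{\otimes k}$ is invariant, analytic and not identically
zero. Then $t$ has no zero in $U$, since it would otherwise vanish on an open
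set. Near each point of $U$ we can choose $\alpha$ analytic, by taking
$t(V,\dots,V,\cdot)\,/\,|t(V,\dots,V)|^{(k-1)/k}$ for a suitable coordinate
field $V$. Killing flows preserve $\alpha$ up to sign, so by continuity they
preserve $\alpha$. For the same reason, the isotropy at a point $s\in S$ fixes
$\alpha_s$. Lemma~\ref{singular}(ii) therefore gives
\begin{equation}\label{boundary}
t(K,\dots,K)=0\ \text{ on } S,\quad\text{for every Killing field }K.
\end{equation}

\medskip
\noindent{\bf Case I: $d\alpha$ vanishes at a point $m\in U$.}

Being invariant, $d\alpha$ vanishes near $m$. For any Killing field $K$,
Cartan's formula then gives $d(\alpha(K))=L_K\alpha-\iota_Kd\alpha=0$ near $m$.
So for each $K\in\g$ the analytic function $t(K,\dots,K)$ on $\tilde M$ is
constant on an open set, hence constant. By \eqref{boundary} it is zero. As
$\g(m)=T_mM$, we get $t_m=0$, a contradiction.

\medskip
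\noindent{\bf Case II: $d\alpha$ vanishes nowhere on $U$.}

Fix the sign of $\alpha$ by requiring $d\alpha$ to be positive for the
orientation. This makes $\alpha$ a well-defined analytic one-form on all of $U$.
It is bounded for an auxiliary Riemannian metric on $M$, because
$|\alpha|^k=|t|$. We claim that
\begin{equation}\label{stokes}
\int_U\chi\,d\alpha=\int_U\alpha\wedge d\chi
\end{equation}
for every smooth function $\chi\geq0$ with compact support in $M\setminus F$.

If the support lies in $U$, this is Stokes' theorem. By a partition of unity, it
remains to treat a function $\chi$ supported in a small neighborhood of a point
$s\in S\setminus F$. Some Killing field is nonzero at $s$. Choose an analytic
coordinate box centered at $s$ in which this field is $\dx$. In the box, $S$ is
a union of horizontal segments and lies in the zero set of a nonzero analytic
function. After shrinking the box, we therefore have $S=\{y=0\}$. Apply Stokes'
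theorem to $\chi\alpha$ on $\{|y|\geq\varepsilon\}$. The boundary terms are the
integrals of $\chi\,\alpha(\dx)\,dx$ along the segments $y=\pm\varepsilon$. They
tend to zero with $\varepsilon$, because
$|\alpha(\dx)|^k=|t(\dx,\dots,\dx)|$ and the right-hand side is a continuous
function which vanishes on $\{y=0\}$ by \eqref{boundary}. We may pass to the
limit in the two area integrals, since $\chi\,d\alpha\geq0$ and
$\alpha\wedge d\chi$ is bounded. This proves \eqref{stokes}.

By Lemma~\ref{singular}(i), the compact set $F$ is finite. Take
$\chi=\chi_\varepsilon$ equal to $0$ within distance $\varepsilon$ of $F$ and to
$1$ beyond distance $2\varepsilon$, with $|d\chi_\varepsilon|=O(1/\varepsilon)$.
(If $F$ is empty, take $\chi=1$.) The support of $d\chi_\varepsilon$ has area
$O(\varepsilon^2)$, so the right-hand side of \eqref{stokes} is
$O(\varepsilon)$. For small $\varepsilon$, the left-hand side is at least the
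integral of $d\alpha$ over a fixed closed disk in $U$, which is positive. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Passing to the orientation cover if necessary, we may assume that $M$ is
oriented. Let $T$ be the torsion, and put $\tau(V)=\tr\,(W\mapsto T(V,W))$. This
is an invariant analytic one-form, so $\tau=0$ by Proposition~\ref{vanishing}.
In dimension two, $T(V,W)=\tau(V)W-\tau(W)V$. Hence $T=0$.
\end{proof}

\section{Unimodular connections}\label{unimodular}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose, for a contradiction, that $S$ is not empty. By Theorem~\ref{torsion},
$\nabla$ is torsion-free.

Let $\omega$ be a parallel volume form. It orients $M$, and it is analytic
because $\nabla$ is. Write the curvature as $R(V,W)=\omega(V,W)\,A$, where $A$ is
an analytic field of endomorphisms of $TM$. Since $\omega$ is parallel,
$\tr A=0$. The Ricci tensor is $q(V,W)=\omega(AW,V)$. It is invariant, and it is
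symmetric because $\tr A=0$.

The flow of a field $K\in\g$ sends $\omega$ to parallel forms, so
$L_K\omega=c(K)\,\omega$ for a constant $c(K)$. As $R$ is invariant, we get
$L_KA=-c(K)A$, and hence
\begin{equation}\label{det}
K\cdot\det A=-2\,c(K)\det A .
\end{equation}

\medskip
\noindent{\bf Step 1: $\omega$ and $A$ are invariant, and $\det A$ is a nonzero
constant.}

If $\det A$ were identically zero, then $q$ would be a pure power, and
Proposition~\ref{vanishing} would give $q=0$, that is, $R=0$. But a flat
torsion-free connection is locally the standard connection of $\RR^2$, which is
translation invariant, so $S$ would be empty.

Therefore $|\det A|$ has a positive maximum on $M$. Evaluating \eqref{det} at a
point of $\tilde M$ where the maximum is attained, we find $c(K)=0$ for all
$K\in\g$. So $\omega$ and $A$ are invariant. The invariant function $\det A$ is
locally constant on $U$, hence constant by analyticity.

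\medskip
\noindent{\bf Step 2: $A$ has real eigenvalues.}

Let $s\in S$. The isotropy algebra at $s$ consists of traceless endomorphisms
commuting with $A_s$, so it is contained in $\RR A_s$. Since $\dim\g\geq2$ and
$\dim\g(s)\leq1$, the isotropy algebra equals $\RR A_s$ and $\g(s)$ is a line.
The isotropy preserves this line, so $A_s$ has a real eigenvalue. The trace and
determinant of $A$ are constant, so its eigenvalues are $\pm\lambda$ everywhere,
for a constant $\lambda>0$. In particular, $q$ is a Lorentz metric.

\medskip
\noindent{\bf Step 3: $q$ is parallel.}

Choose a local analytic frame $(e_1,e_{-1})$ with $Ae_i=i\lambda e_i$ and
$\omega(e_1,e_{-1})=1$, and let $(\theta^1,\theta^{-1})$ be the dual coframe.
Any other choice replaces $e_i$ by $f^{\,i}e_i$ and $\theta^i$ by
$f^{-i}\theta^i$, where $f$ is a nowhere zero function. Fix $i,j,l\in\{1,-1\}$.
The integer $n=i+j+l$ is odd, hence nonzero; let $\sigma=\pm1$ be its sign. The
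tensor
\[
t=(\nabla_{e_i}q)(e_j,e_l)\;(\theta^{\sigma})^{\otimes|n|}
\]
does not depend on the frame, since its two factors are multiplied by $f^{\,n}$
and $f^{-n}$. It is thus an analytic pure power defined on all of $M$. It is
invariant, being determined by $\nabla$ and $\omega$. By
Proposition~\ref{vanishing}, $t=0$. This holds for all $i,j,l$, so $\nabla q=0$.

\medskip
Thus $\nabla$ is the Levi-Civita connection of the Lorentz metric $q$. The Ricci
tensor of this metric is $q$ itself, so its curvature is constant. A metric of
constant curvature is locally homogeneous \cite[\S2.4]{Wo}, and its
infinitesimal isometries preserve $\nabla$. Hence $S$ is empty, a contradiction.
\end{proof}

\begin{remark}
In \cite{Du}, Killing fields are taken to preserve $\omega$. This is not
automatic, as the homotheties of the flat plane show, and we did not assume it.
The version of Theorem~\ref{main} in which only Killing fields preserving
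$\omega$ are allowed, in both hypothesis and conclusion, follows from the one
proved above. Indeed, any two points of $M$ are now related by a composition of
Killing flows. These multiply $\omega$ by constants, so they permute the Killing
fields which preserve $\omega$. If such fields span one tangent plane, they
therefore span all of them.
\end{remark}

\begin{remark}
Compactness is needed in Theorem~\ref{main} and in Proposition~\ref{vanishing}.
On $\RR^2$, let $\nabla^0$ be the standard connection, and put
$\beta=x\,dy-y\,dx$ and $E=x\dx+y\dy$. The connection
$\nabla_VW=\nabla^0_VW+\beta(V)\beta(W)E$, which is of Type III in \cite{DG}, is
invariant under $SL(2,\RR)$ and has the parallel volume form $dx\wedge dy$. Its
Ricci tensor is the pure power $4\,\beta\otimes\beta$, which vanishes only at the
origin. Here $S=F=\{0\}$.
\end{remark}

\end{document}
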